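# A short proof of the sharp decay rate of the heat flow in curved wedges

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Krejčiřík states that the Dirichlet heat semigroup of a curved planar wedge of opening angle $2\pi a$, straight outside a disc, has polynomial decay rate $\frac12+\frac1{4a}$. We give a short proof that consists of one weighted energy inequality and one explicit subsolution. It needs no differentiability of the boundary, and it gives two-sided bounds at the exact exponent, with explicit constants.

## 1. Introduction

Let $a\in(0,1]$ and let $\theta:(0,\infty)\to\mathbb R$ be continuous. The associated *curved wedge* is the open set
$$
\Omega=\{(r\cos\varphi,\,r\sin\varphi):\ r>0,\ \ \theta(r)<\varphi<\theta(r)+2\pi a\}.
$$
Throughout, $(r,\varphi)$ are ordinary polar coordinates and $\|\cdot\|$ is the norm of $L^2(\Omega)$. Let $P_t=e^{t\Delta_D^\Omega}$ be the Dirichlet heat semigroup. Put $w(x)=e^{|x|^2/4}$, and let $L^2_w$ be the space with norm $\|f\|_w=\|w^{1/2}f\|$. Define
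$$
N(t)=\|P_t\|_{L^2_w\to L^2},\qquad
\Gamma_{\theta,a}=\sup\Big\{\beta:\ \sup_{t\ge0}\,(1+t)^{\beta}N(t)<\infty\Big\}.
$$
We abbreviate
$$
\nu=\frac1{2a}\ \ge\ \frac12,\qquad \gamma=\frac{1+\nu}2=\frac12+\frac1{4a}.
$$

**Theorem A** (Krejčiřík [9, Theorem 1]). *Suppose that $\theta\in C^1((0,\infty))$, that $r\theta'(r)$ is bounded, and that $\operatorname{supp}\theta'$ is compact in $\mathbb R$. Then $\Gamma_{\theta,a}=\gamma$.*

### Previous work

The argument in [9] is the only one I know for Theorem A. To show $\Gamma_{\theta,a}\ge\gamma$, it straightens the wedge and passes to the self-similar variables of Escobedo and Kavian [8]. It solves the resulting non-autonomous problem by Lions' theorem. It then proves, by a compactness argument, that a family of transformed operators converges in the norm-resolvent sense, and computes the spectrum of the limit with Laguerre polynomials. The outcome is $N(t)\le C_\delta(1+t)^{-\gamma+\delta}$ for every $\delta>0$. The argument given there for $\Gamma_{\theta,a}\le\gamma$ is discussed at the end of Section 3.

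There are finer results in related settings.

- The heat kernel of a straight cone is an explicit Bessel series; see Bañuelos and Smits [1].
- Collet, Duarte, Martínez, Prat-Waldron and San Martín [6] obtain locally uniform heat kernel asymptotics in domains with finitely many conical ends. They use that series, boundary Harnack inequalities and the Martin boundary.
- Cazacu, Ignat and Manea [5] simplify the self-similar method on the straight corners $\mathbb R^{n-k}\times(0,\infty)^k$. Their results include $N(t)\le(1+t)^{-\gamma}$ for the half-plane and the quadrant.

None of these results is used below.

### What is new

We prove the following stronger form of Theorem A.

**Theorem 1.** *Let $a\in(0,1]$ and let $\theta$ be continuous.*

1. *For all $t\ge0$,*
$$N(t)\le(1+t)^{-\gamma}.$$
2. *If $\theta$ is constant on $[R,\infty)$ for some $R>0$, then for all $t\ge0$,*
$$N(t)\ge 2^{-1-\nu}e^{-3R^2/8}\,(1+t)^{-\gamma}.$$

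Under the hypotheses of Theorem A both parts apply, so $\Gamma_{\theta,a}=\gamma$. Part 1 also removes the loss $\delta$, as was expected in [9].

The proof is short because the wedge is never straightened. Part 1 uses only that $\Omega$ meets each circle about the origin in an arc of angle $2\pi a$. Part 2 uses only that $\Omega$ contains a truncated sector of that angle. The derivative $\theta'$ never appears, so there is no perturbation to control, no limit operator to identify and no spectrum to compute.

The tools are classical. Applying Wirtinger's inequality on each cross-section is Carleman's method [4]; it is also used in [9, §3.1] to obtain a Hardy inequality. The backward Gaussian weight is familiar from the monotonicity formulas of Caffarelli [3] and Poon [10]. The subsolution is the standard self-similar solution of the straight wedge, shifted radially after Liouville's substitution.

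### Standard facts

The proof of Theorem 1 uses the following properties of $P_t$, which hold on every open set; see [2, Theorem 7.7] and [7, §1.3]. The operator $P_t$ is self-adjoint and positivity preserving. For $f\in L^2(\Omega)$, the function $u(t)=P_tf$ belongs to $C([0,\infty);L^2)\cap C^1((0,\infty);L^2)$. For $t>0$ we have $u(t)\in H_0^1(\Omega)$ and
$$
\int u_t\,\psi\,dx=-\int\nabla u\cdot\nabla\psi\,dx\qquad\text{for all }\psi\in H_0^1(\Omega).\tag{1}
$$
Real and imaginary parts evolve separately, so we take all functions to be real.

## 2. The upper bound

**Lemma 2.** *Let $\tau>0$ and $g=e^{-r^2/(4\tau)}$. For every $v\in H_0^1(\Omega)$,*
$$
\int|\nabla v|^2g\,dx\ \ge\ \frac{\nu}{2\tau}\int v^2g\,dx .
$$

*Proof.* Since $g$ is bounded, we may assume by density that $v\in C_c^\infty(\Omega)$. Extend $v$ by zero. On each circle about the origin, $v$ is supported in an open arc of angle $\pi/\nu$, so Wirtinger's inequality gives $\int v_\varphi^2\,d\varphi\ge\nu^2\int v^2\,d\varphi$. Also $v_r^2+\nu^2v^2/r^2\ge2\nu vv_r/r$. Hence
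$$
\int|\nabla v|^2g\,dx
\ \ge\ \iint\Big(v_r^2+\frac{\nu^2v^2}{r^2}\Big)g\,r\,dr\,d\varphi
\ \ge\ \nu\iint (v^2)_r\,g\,dr\,d\varphi
\ =\ \frac{\nu}{2\tau}\iint v^2g\,r\,dr\,d\varphi .
$$
The last step is an integration by parts in $r$, with $g_r=-rg/(2\tau)$. ∎

*Proof of Theorem 1, part 1.* Fix $T>0$ and $f\in L^2(\Omega)$. For $0\le t\le T$ put
$$
u=P_tf,\qquad \tau=1+T-t,\qquad g=e^{-r^2/(4\tau)},\qquad E(t)=\int u^2g\,dx .
$$
The weight $g$ and all its derivatives are bounded, and $g_t+\Delta g=-g/\tau$. For $t>0$ we may therefore take $\psi=ug$ in (1). We also have $-2\int u\nabla u\cdot\nabla g\,dx=\int u^2\Delta g\,dx$, because $u\in H_0^1(\Omega)$. By Lemma 2,
$$
E'(t)=-2\int|\nabla u|^2g\,dx+\int u^2(g_t+\Delta g)\,dx\ \le\ -\frac{1+\nu}{\tau}\,E(t).
$$
Since $d\tau/dt=-1$, the function $\tau^{-1-\nu}E$ is non-increasing. Comparing its values at $t=T$ and $t=0$ gives
$$
\|w^{-1/2}P_Tf\|^2=E(T)\le(1+T)^{-1-\nu}E(0)\le(1+T)^{-2\gamma}\|f\|^2 .
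$$
Taking adjoints, we obtain
$$
N(T)=\|P_T\,w^{-1/2}\|_{L^2\to L^2}=\|w^{-1/2}P_T\|_{L^2\to L^2}\le(1+T)^{-\gamma}.
$$
The case $T=0$ follows from $w\ge1$. ∎

## 3. The lower bound

*Proof of Theorem 1, part 2.* After a rotation, which preserves $w$, the set $\Omega$ contains the truncated sector
$$
D=\{r>R,\ 0<\varphi<\pi/\nu\}.
$$
We use nothing else about $\Omega$.

**A subsolution.** With $\rho=r-R$ and $s=1+t$, define on $D$
$$
U=r^{-1/2}F(\rho,t)\sin\nu\varphi,\qquad F(\rho,t)=s^{-1-\nu}\rho^{\nu+1/2}e^{-\rho^2/(4s)} .
$$
Differentiation gives
$$
\frac{F_t}{F}=\frac{\rho^2}{4s^2}-\frac{1+\nu}{s}=\frac{F_{\rho\rho}}{F}-\frac{\nu^2-\frac14}{\rho^2},
\qquad
\frac{\Delta U}{U}=\frac{F_{\rho\rho}}{F}-\frac{\nu^2-\frac14}{r^2}.
$$
Since $U>0$, $\nu\ge\frac12$ and $0<\rho<r$, it follows that
$$
U_t-\Delta U=\Big(\nu^2-\frac14\Big)\Big(\frac1{r^2}-\frac1{\rho^2}\Big)U\le0\quad\text{in }D.\tag{2}
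$$

Let $f=U(\cdot,0)$, extended by zero to $\Omega$. Scaling in $\rho$ gives
$$
\int_DU^2\,dx=\frac{\pi}{2\nu}\,s^{-2-2\nu}\int_0^\infty\rho^{2\nu+1}e^{-\rho^2/(2s)}\,d\rho=(1+t)^{-2\gamma}\|f\|^2.\tag{3}
$$
From $(\rho+R)^2\le\frac32\rho^2+3R^2$ we also get
$$
\|f\|_w^2\le e^{3R^2/4}\,\frac{\pi}{2\nu}\int_0^\infty\rho^{2\nu+1}e^{-\rho^2/8}\,d\rho=4^{1+\nu}e^{3R^2/4}\|f\|^2.\tag{4}
$$

**Comparison.** The solution $u=P_tf$ is non-negative, and we claim that $u\ge U$ in $D$. This is the weak maximum principle. We include the proof, since no regularity of $\partial\Omega$ is assumed.

Fix $\varepsilon,T>0$ and let $\psi=(U-u-\varepsilon)_+$ in $D$, extended by zero. The function $U$ tends to zero at $\partial D$ and at infinity, uniformly for $0\le t\le T$. As $u\ge0$, all the functions $\psi(t)$ with $0\le t\le T$ vanish outside one compact subset of $D$. In particular $\psi(t)\in H_0^1(\Omega)$ for $t>0$. By (1) and (2),
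$$
\frac12\frac{d}{dt}\|\psi\|^2=\int_D(U_t-u_t)\psi\,dx\le-\int_D\nabla(U-u)\cdot\nabla\psi\,dx=-\int_D|\nabla\psi|^2\,dx\le0 .
$$
Since $\psi$ is continuous in $L^2$ and $\psi(0)=0$, we get $\psi=0$. As $\varepsilon$ and $T$ are arbitrary, $u\ge U$ in $D$.

Now (3) and (4) give
$$
N(t)\ge\frac{\|u(t)\|}{\|f\|_w}\ge(1+t)^{-\gamma}\frac{\|f\|}{\|f\|_w}\ge2^{-1-\nu}e^{-3R^2/8}(1+t)^{-\gamma}.\qquad∎
$$

This completes the proof of Theorem 1, and hence of Theorem A, for every $a\in(0,1]$. In the slit case $a=1$, equality holds in (2).

**Remark.** In the arXiv version of [9] (§2.6), the inequality $\Gamma_{\theta,a}\le\gamma$ is deduced from the assertion that a certain solution in the curved wedge equals the explicit straight-wedge solution for $r\ge R$. The reason given is that the two operators agree there. This does not suffice, because the values of the solution on the arc $r=R$ depend on the curved part of the domain. The subsolution $U$ vanishes on that arc, so the comparison above needs only $u\ge0$ there. It thus also repairs this step.

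## 4. Two consequences

In [9] it was expected that Theorem A remains true when $\theta'$ is not compactly supported but decays fast enough. This follows at once.

**Corollary 3.** *If $\theta$ is continuous and has a finite limit at infinity, then $\Gamma_{\theta,a}=\frac12+\frac1{4a}$. In particular, this holds if $\theta\in C^1((0,\infty))$ and $\theta'\in L^1((1,\infty))$.*

*Proof.* Part 1 of Theorem 1 gives $\Gamma_{\theta,a}\ge\gamma$. For every $a'\in(0,a)$, the set $\Omega$ contains a rotated truncated sector of angle $2\pi a'$. Section 3, with $1/(2a')$ in place of $\nu$, gives $\Gamma_{\theta,a}\le\frac12+\frac1{4a'}$. Let $a'\uparrow a$. ∎

Corollary 1 of [9] is the pointwise bound $\|P_tf\|_\infty\le C_\delta\,t^{-\gamma+\delta}\|f\|_w$ for $t\ge1$. We recover it with the optimal exponent.

**Corollary 4.** *For every continuous $\theta$, every $f\in L^2_w$ and every $t>0$,*
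$$
\|P_tf\|_\infty\le(4\pi t)^{-1/2}(1+t/2)^{-\gamma}\|f\|_w .
$$
*If $\theta$ is constant for large $r$, the decay exponent $\gamma+\frac12$ cannot be improved.*

*Proof.* The Dirichlet heat kernel is at most $(4\pi t)^{-1}e^{-|x-y|^2/(4t)}$ [7, §2.1]. By the Cauchy–Schwarz inequality, $\|P_{t/2}\|_{L^2\to L^\infty}\le(4\pi t)^{-1/2}$. Write $P_t=P_{t/2}P_{t/2}$ and apply part 1 of Theorem 1.

For optimality, take $f$ as in Section 3, so that $P_tf\ge U$ in $D$. At $\rho=\sqrt{1+t}$ and $\varphi=\pi/(2\nu)$ we have $U\ge e^{-1/4}(1+R)^{-1/2}(1+t)^{-\gamma-1/2}$. ∎

## References

1. R. Bañuelos and R. G. Smits, *Brownian motion in cones*, Probab. Theory Related Fields 108 (1997), 299–319.
2. H. Brezis, *Functional Analysis, Sobolev Spaces and Partial Differential Equations*, Springer, 2011.
3. L. A. Caffarelli, *A monotonicity formula for heat functions in disjoint domains*, in: Boundary Value Problems for Partial Differential Equations and Applications, Masson, Paris, 1993, 53–60.
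4. T. Carleman, *Sur une inégalité différentielle dans la théorie des fonctions analytiques*, C. R. Acad. Sci. Paris 196 (1933), 995–997.
5. C. Cazacu, L. I. Ignat and D. Manea, *The Hardy inequality and large time behaviour of the heat equation on $\mathbb R^{N-k}\times(0,\infty)^k$*, arXiv:2211.08828.
6. P. Collet, M. Duarte, S. Martínez, A. Prat-Waldron and J. San Martín, *Asymptotics for the heat kernel in multicone domains*, arXiv:1501.04595.
7. E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.
8. M. Escobedo and O. Kavian, *Variational problems related to self-similar solutions of the heat equation*, Nonlinear Anal. 11 (1987), 1103–1133.
9. D. Krejčiřík, *The Hardy inequality and the heat flow in curved wedges*, Port. Math. 73 (2016), 91–113; arXiv:1507.03627. Numbering refers to the arXiv version dated 11 January 2016.
10. C.-C. Poon, *Unique continuation for parabolic equations*, Comm. Partial Differential Equations 21 (1996), 521–539.
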